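\documentclass[letterpaper,11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{ques}[theo]{Question}
\theoremstyle{definition}
\newtheorem{exam}[theo]{Example}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\gq}{/\!\!/}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Spec}{Spec}
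\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{$K$-stability of determinantal varieties and classical invariant quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the quotients of classical invariant theory, with equally many vectors and covectors in the case of $\GL_n$ and $\SL_n$, are $K$-polystable and therefore carry Ricci-flat K\"ahler cone metrics. These are the vacuum moduli spaces of supersymmetric QCD with a classical gauge group, for any numbers of colours and flavours. In particular, the projective varieties of square, symmetric or skew-symmetric matrices of bounded rank are K\"ahler--Einstein in every size and rank. This includes the hypersurface
$$\{\det(x_{ij})=0\}\subset \PP^{f^2-1}.$$
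\end{abstract}

\maketitle

\section{Introduction}

This article answers the question of whether the basic singularities of classical invariant theory admit Ricci-flat K\"ahler cone metrics.

Fix positive integers $n$ and $f$. We consider the following representations $V$ of classical groups $H$:
\begin{equation}\label{eqn:list}
\begin{aligned}
H&=\GL_n \text{ or } \SL_n, & V&=\Mat_{f\times n}\oplus \Mat_{n\times f},\\
H&=\OO_n \text{ or } \SO_n, & V&=\Mat_{f\times n},\\
H&=\Sp_{2n}, & V&=\Mat_{f\times 2n}.
\end{aligned}
\end{equation}
Let $R=\CC[V]^H$ and $X=V\gq H=\Spec R$. By the fundamental theorems of invariant theory \cite{Weyl}, for $H=\GL_n$, $\OO_n$ and $\Sp_{2n}$ the quotient $X$ is the variety of $f\times f$ matrices of rank at most $n$, of symmetric ones of rank at most $n$, and of skew-symmetric ones of rank at most $2n$, respectively. For $\SL_n$ and $\SO_n$ one adjoins the maximal minors to the ring.

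The variety $X$ is a klt cone. Its quotient by the scaling action is a log Fano pair $(Y,\Delta)$, where $Y=\Proj R$ and $\Delta$ is the orbifold divisor of the action. We have $\Delta=0$ for $\GL_n$, $\OO_n$ and $\Sp_{2n}$. The existence of a Ricci-flat K\"ahler cone metric on $X$, homogeneous for the scaling action, is governed by the $K$-polystability of $(Y,\Delta)$.

In physics, $X$ is the classical moduli space of vacua of supersymmetric QCD, and $f$ counts the flavours. It was shown in \cite{GHHJM,HM} that these spaces are Calabi--Yau cones in the algebraic sense, a statement about the canonical class that does not produce a metric. After Collins, Xie and Yau \cite{CXY} related chiral rings to $K$-stability, Bao, He and Xiao \cite{BHX} computed Futaki invariants of particular test configurations in a number of small examples. We settle the question for all $n$ and $f$.

\begin{theo}\label{theo:main}
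Let $(H,V)$ be as in \eqref{eqn:list}, with $\dim X\geq 2$. Then $(Y,\Delta)$ is $K$-polystable.
\end{theo}

By \cite[Theorem 1.6]{LXZ}, the pair $(Y,\Delta)$ then has a singular K\"ahler--Einstein metric, and the Calabi ansatz turns this into a singular Ricci-flat K\"ahler cone metric on $X$. Three of the five series give the following.

\begin{coro}\label{coro:det}
The projective variety of square, symmetric or skew-symmetric $f\times f$ matrices of rank at most any given number is a $K$-polystable Fano variety whenever it has positive dimension. In particular, the determinant, symmetric determinant and Pfaffian hypersurfaces are K\"ahler--Einstein in every degree.
\end{coro}

We also obtain the local volumes of determinantal singularities. Indeed, the degree valuation minimizes the normalized volume on a cone over a $K$-semistable Fano variety \cite{Li,LL}, and its log discrepancy is computed in Proposition \ref{prop:canonical}.

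\begin{coro}\label{coro:volume}
Let $H=\GL_n$ or $\OO_n$ with $f>n$, or let $H=\Sp_{2n}$ with $f>2n$. Then
$$\widehat{\vol}(0,X)=\left(\tfrac12\dim V\right)^{\dim X}\deg Y .$$
For example, the determinant hypersurface in $\Mat_{f\times f}$ has local volume $f\,(f^2-f)^{f^2-1}$ at the origin.
\end{coro}

We recall what was known. If $n=1$, or if $H=\SL_2$, then $Y$ is homogeneous. The cubic hypersurfaces in Corollary \ref{coro:det} are covered by the equality of $K$-stability and GIT stability for cubics. This is due to Liu for fourfolds \cite{Liu}, and recently to Kong--Shen--Zhao--Zhao and Pan--Wu in all dimensions; see the account in \cite[Chapters 1--2]{LiuXu}. In higher degree, the results of \cite{CDG,LiuXu} concern smooth or general members of a family, whereas the varieties above are very singular. Kim \cite{Kim} proved the $K$-polystability of another very symmetric series of singular hypersurfaces, the sums of products of distinct variables, using the equivariant valuative criterion that we also use.

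Our varieties are spherical. Delcroix's criterion \cite{Delcroix}, its valuative form \cite{Golota} and its version for cones \cite{Nghiem} therefore reduce each single case to locating the barycenter of a polynomial density. Such barycenters have been computed in small rank, for instance in \cite{BD,LPY}, and there are spherical Fano varieties for which the criterion fails \cite{Delcroix}. To our knowledge, Theorem \ref{theo:main} was open in general rank. The reduction in \S3 and \S4 is an explicit form of this theory, and we include its proof.

The new point is an estimate for the barycenter that is uniform in the rank. The density is that of a Laguerre ensemble of random matrices, slightly deformed when $H=\SL_n$. Stability says that the expected gap between the large and the small eigenvalues exceeds an explicit threshold. Integration by parts expresses this gap through the repulsion of the eigenvalues. If the gap were too small, log-concavity would force enough repulsion to make it large again.

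\begin{exam}[Cubic hypersurfaces]
For $n=2$ the barycenter is a one-variable integral, and Proposition \ref{prop:delta} gives the equivariant stability threshold $\delta_G$ exactly:
$$
\begin{array}{l|c|c}
Y & \dim Y & \delta_G\\ \hline
\text{symmetric } 3\times 3 \text{ determinant} & 4 & 10/7\\
3\times 3 \text{ determinant} & 7 & 128/87\\
6\times 6 \text{ Pfaffian} & 13 & 512/339
\end{array}
$$
In the first case the density is $(x_1-x_2)x_1x_2$ on the segment $x_1+x_2=3$, $x_1\geq x_2\geq 0$. The mean of $x_2$ is $7/10$, while the blow-up of the Veronese surface has log discrepancy $1$.
\end{exam}

We do not treat $\SL_n$ with different numbers of vectors and covectors. In that case the Reeb vector field is not fixed by symmetry and has to be found by volume minimization.

\begin{ques}
Is $(\Mat_{f\times n}\oplus\Mat_{n\times f'})\gq \SL_n$ a $K$-polystable cone, for a suitable Reeb vector field, when $f>f'\geq n$?
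\end{ques}

\noindent
\textbf{Organization of the paper.} Section 2 contains the facts that we need from invariant theory, $K$-stability and convexity. In \S3 we describe the invariant valuations and their log discrepancies. In \S4 we compute their $S$-invariants. In \S5 we prove the barycenter estimate and deduce Theorem \ref{theo:main}.

\section{Preliminaries}

\subsection{Classical invariants}\label{subsec:classical}
Write a point of $V$ as $(Q,\widetilde Q)$ or as $Q$. The quadratic invariants are the entries of the $f\times f$ matrix
$$M=Q\widetilde Q,\qquad M=QQ^{T},\qquad M=QJQ^{T}$$
in the linear, orthogonal and symplectic cases, where $J$ is block diagonal with standard $2\times 2$ symplectic blocks. They generate $R$, together with the $n\times n$ minors of $Q$ and $\widetilde Q$ if $H=\SL_n$, and those of $Q$ if $H=\SO_n$. We halve the usual degree, so that the entries of $M$ have degree one.

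Theorem \ref{theo:main} is clear in two situations. If $n=1$, then $Y$ is $\PP^{f-1}\times\PP^{f-1}$, a projective space or $\Gr(2,f)$, and $\Delta=0$. If $f$ is below the range in the following table, then $X$ is the vector space of all square, symmetric or skew-symmetric matrices. From now on, $n\geq 2$ and $f$ lies in the stated range. The table also defines two integers $a$ and $b$.
$$
\begin{array}{c|ccccc}
H & \GL_n & \OO_n & \SO_n & \Sp_{2n} & \SL_n\\ \hline
\text{range} & f>n & f>n & f\geq n & f>2n & f\geq n\\
a & 2 & 1 & 1 & 4 & 2\\
b & 2(f-n) & f-n & f-n & 2(f-2n) & 2(f-n)
\end{array}
$$

Let $G^\circ=\GL_f\times\GL_f$ in the linear cases and $G^\circ=\GL_f$ in the others. This group acts on $X$. If $H=\SL_n$, let $G=G^\circ\rtimes\ZZ/2$, where the involution is $(Q,\widetilde Q)\mapsto(\widetilde Q^T,Q^T)$. Otherwise let $G=G^\circ$.

Let $W_\lambda$ be the irreducible representation of $\GL_f$ attached to a partition $\lambda$. The Cauchy formula, combined with the description of the $H$-fixed vectors in the irreducible representations of $\GL_n$ or $\GL_{2n}$, gives a multiplicity-free decomposition $R=\bigoplus_{\gamma\in\Gamma}R_\gamma$ into irreducible $G^\circ$-modules; see \cite{Howe}. Below, $\lambda$ and $\mu$ are weakly decreasing sequences of $n$ non-negative numbers, which are integers unless we say otherwise.
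\begin{enumerate}
\item For $\GL_n$, we have $\gamma=\lambda$ and $R_\gamma=W_\lambda\otimes W_\lambda$.
\item For $\OO_n$, we have $\gamma=\lambda$ and $R_\gamma=W_{2\lambda}$. The same holds for $\SO_n$, where $\lambda\in(\frac12+\ZZ)^n$ is also allowed.
\item For $\Sp_{2n}$, we have $\gamma=\lambda$ and $R_\gamma=W_{(\lambda_1,\lambda_1,\ldots,\lambda_n,\lambda_n)}$.
\item For $\SL_n$, we have $\gamma=(\lambda,\mu)$ with $\lambda-\mu\in\ZZ\cdot(1,\ldots,1)$, and $R_\gamma=W_\lambda\otimes W_\mu$.
\end{enumerate}
Put $x(\gamma)=\lambda$ in the first three cases and $x(\gamma)=(\lambda+\mu)/2$ in the last. The degree of $R_\gamma$ is $|x(\gamma)|$, where $|x|=x_1+\cdots+x_n$. We write $\chi\preceq\gamma$ for the dominance order, imposed on both components when $H=\SL_n$.

Let $D_i$ be the leading principal $i\times i$ minor of $M$. In the symplectic case, let it be the leading principal Pfaffian of size $2i$. Put $D_0=1$. For $H=\SL_n$ or $\SO_n$, let $B$ and $\widetilde B$ be the leading maximal minors of $Q$ and $\widetilde Q$, so that $B\widetilde B=D_n$, respectively $B^2=D_n$. The highest weight vectors of the $R_\gamma$ are the monomials in these functions.

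\subsection{The equivariant valuative criterion}\label{subsec:valuative}
For a prime divisor $E$ over a log Fano pair $(Y,\Delta)$, let $A_{Y,\Delta}(E)$ be its log discrepancy and let $S_{Y,\Delta}(E)$ be the expected vanishing order of $-(K_Y+\Delta)$ along $E$; see \cite{BJ}. If a reductive group $G$ acts on the pair, let $\delta_G$ be the infimum of $A_{Y,\Delta}(E)/S_{Y,\Delta}(E)$ over the $G$-invariant prime divisors over $Y$.

\begin{theo}[{\cite[Corollary 4.14]{Zhuang}}]\label{theo:Zhuang}
If $\delta_G>1$, then $(Y,\Delta)$ is $K$-polystable.
\end{theo}

We will work on the cone. Suppose that $X$ is klt, and that $\omega_X^{[m]}$ has a homogeneous generator of degree $mr$ for some $m\geq1$. Then $X\setminus 0\to Y$ is a Seifert bundle, $(Y,\Delta)$ is a log Fano pair, and $-(K_Y+\Delta)\sim_\QQ rL$, where $L$ is the $\QQ$-divisor class of degree one \cite{Kollar}.

A prime divisor $E$ over $Y$ defines a valuation $v$ of $\CC(X)$. On a homogeneous $F\in R$ it is given by $v(F)=\ord_E(\operatorname{div}F)$, and on an arbitrary element of $R$ it is the minimum over the homogeneous components. It is non-negative on $R$, it vanishes on some homogeneous element of positive degree, and
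\begin{equation}\label{eqn:cone}
A_{Y,\Delta}(E)=A_X(v),\qquad S_{Y,\Delta}(E)=r\lim_{k\to\infty}\frac{1}{k\dim R_k}\sum_{w}w\cdot\dim \operatorname{gr}_v^wR_k .
\end{equation}
Here $k$ runs over sufficiently divisible integers, and the second formula is the description of $S$ by basis type divisors \cite{BJ}.

\subsection{A moment inequality}
The following is a special case of Berwald's inequality \cite{Berwald}.

\begin{lemm}\label{lemm:Berwald}
Let $Z$ be a linear function of a random vector with a log-concave density, and suppose that $Z>0$ almost surely. Then $(\EE\sqrt Z)^2\geq\frac{\pi}{4}\,\EE Z$.
\end{lemm}

\begin{proof}
Let $m=\EE Z$ and $g(s)=\operatorname{Prob}(Z>s)$. By Pr\'ekopa's theorem \cite{Prekopa}, the function $\log g(s)+s/m$ is concave, and it vanishes at $s=0$. So $g(s)-e^{-s/m}$ changes sign at most once on $(0,\infty)$, from positive to negative. Its integral is zero. Since $s^{-1/2}$ is decreasing, we conclude that
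$$\EE\sqrt Z=\int_0^\infty\frac{g(s)}{2\sqrt s}\,ds\geq\int_0^\infty\frac{e^{-s/m}}{2\sqrt s}\,ds=\frac{\sqrt{\pi m}}{2}.\qedhere$$
\end{proof}

\section{Invariant valuations}

\subsection{The open cell}
Let $X^\circ=\{D_1\cdots D_n\neq0\}\subset X$ and $t_i=D_i/D_{i-1}$. Let $N\subset G^\circ$ be the maximal unipotent subgroup that fixes the $D_i$. By Gaussian elimination, the matrix $M$ at a point of $X^\circ$ can be written uniquely as
$$u\diag(t_1,\ldots,t_n)\,u',\qquad u\diag(t_1,\ldots,t_n)\,u^T,\qquad\text{or}\qquad u\diag(t_1J_2,\ldots,t_nJ_2)\,u^T .$$
Here $u$ is a lower unitriangular matrix with $f$ rows (block unitriangular in the symplectic case), $u'$ is upper unitriangular with $f$ columns, and $J_2$ is the $2\times2$ symplectic block. Thus
$$X^\circ\simeq U\times T,$$
where $U$ is an affine space on which $N$ acts transitively, and $T$ is a torus. The coordinates of $T$ are $t_1,\ldots,t_n$, together with $B$ when $H=\SL_n$ or $\SO_n$. The character lattice of $T$ is generated by $\Gamma$, and the highest weight vector of $R_\gamma$ restricts to the character $t^\gamma$.

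\begin{lemm}\label{lemm:expansion}
If $0\neq F\in R_\gamma$, then $F|_{X^\circ}=\sum_{\chi\preceq\gamma}c_\chi t^\chi$ with $c_\chi\in\CC[U]$ and $c_\gamma\neq0$.
\end{lemm}

\begin{proof}
The slice $\{1\}\times T$ of diagonal points is an orbit of the maximal torus of $G^\circ$. A weight vector of $R_\gamma$ therefore restricts on it to zero, or to a multiple of the character $t^\chi$ given by its weight. Every such weight satisfies $\chi\preceq\gamma$. Applying this to $g^{-1}F$ for $g\in N$ gives the expansion.

The value of $c_\gamma$ at $g\cdot1\in U$ is $\xi(g^{-1}F)$, where $\xi\in R_\gamma^\vee$ extracts the coefficient of the highest weight vector. The functional $\xi$ is a lowest weight vector, so its $N$-translates span $R_\gamma^\vee$. Hence $c_\gamma\neq0$.
\end{proof}

\subsection{The canonical class}
Let $du$ be a volume form on $U$ and let $d\log t$ be an invariant volume form on $T$. Define
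\begin{equation}\label{eqn:kappa}
\kappa_i=\frac{a+b}{2}+a(n-i)\qquad(1\leq i\leq n).
\end{equation}
Then $|\kappa|=n(b+an)/2$, which equals $\frac12\dim V$ in each case.

\begin{prop}\label{prop:canonical}
The variety $X$ is klt. Up to a constant, the form
$$\Omega=t_1^{\kappa_1}\cdots t_n^{\kappa_n}\;d\log t\wedge du$$
generates $\omega_X$ if $H\neq\OO_n$, and its square generates $\omega_X^{[2]}$ if $H=\OO_n$. In particular, $r=|\kappa|$ in \eqref{eqn:cone}.
\end{prop}

\begin{proof}
Suppose first that $H=\GL_n$, $\OO_n$ or $\Sp_{2n}$. The locus where $M$ has maximal rank is smooth. Its complement has codimension $2(f-n)+1$, $f-n+1$ or $2(f-2n)+1$, which is at least two. This locus is an open subset of the total space of the vector bundle
$$\cS\boxtimes\cS\to\Gr(n,f)^2,\qquad\Sym^2\cS\to\Gr(n,f),\qquad\text{or}\qquad\textstyle\bigwedge^2\cS\to\Gr(2n,f),$$
where $\cS$ is the tautological subbundle. The canonical bundle of the total space is the pull-back of $\cO(n-f,n-f)$, $\cO(n+1-f)$ or $\cO(2n-1-f)$. The determinant or Pfaffian of the tautological element is a section of $\cO(-1,-1)$, $\cO(-2)$ or $\cO(-1)$, and it has no zero on our open subset.

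Let $A$ be the leading block of $M$, of size $n$ or $2n$, and let $z$ be the standard affine coordinates on the Grassmannians. It follows that
\begin{equation}\label{eqn:generator}
D_n^{\sigma}\,dA\wedge dz,\qquad \sigma=f-n,\quad \frac{f-n-1}{2},\quad\text{or}\quad f-2n+1,
\end{equation}
is a generator, after squaring in the orthogonal case. In all three cases $\sigma+1=(a+b)/2$. In the Gaussian decomposition of $A$, the coordinate $t_i$ multiplies $a(n-i)$ of the off-diagonal coordinates. So $dA\wedge dz$ is a constant multiple of $\prod_it_i^{a(n-i)}dt_1\wedge\cdots\wedge dt_n\wedge du$. Since $D_n=t_1\cdots t_n$, the form \eqref{eqn:generator} is a constant multiple of $\Omega$.

Let $H=\SO_n$. If $f>n$, then $X$ is a double cover of the quotient by $\OO_n$ that is \'etale in codimension one, and \eqref{eqn:generator} pulls back to the single-valued generator $B^{f-n-1}dA\wedge dz$. If $f=n$, then $X$ is the hypersurface $B^2=\det A$, whose canonical sheaf is generated by $dA/B$. This is again \eqref{eqn:generator}.

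Let $H=\SL_n$. Over the open subset of $X$ where some maximal minor of $Q$ or $\widetilde Q$ is non-zero, $V\to X$ is a principal $\SL_n$-bundle. The complement embeds into the matrices of rank less than $n$, so it has codimension at least $2(f-n)+2$. Hence $\omega_X$ is generated by the quotient of $dQ\wedge d\widetilde Q$ by the invariant volume form of $\SL_n$. Where $D_n\neq0$, write
$$Q=\begin{pmatrix}g\\ zg\end{pmatrix},\qquad \widetilde Q=\begin{pmatrix}g^{-1}A& g^{-1}Az'\end{pmatrix},\qquad \det g=B.$$
Up to sign, we have $dQ\wedge d\widetilde Q=B^{-n}dg\wedge D_n^{f-n}dA\wedge dz\wedge dz'$. The form $B^{-n}dg$ is the invariant volume form of $\GL_n$. So the generator is $d\log B\wedge D_n^{f-n}dA\wedge dz\wedge dz'$, which is a constant multiple of $\Omega$ as before.

Finally, $X$ has rational singularities by Boutot's theorem \cite{Boutot}. For $H\neq\OO_n$ it has trivial canonical class, so it is canonical. For $H=\OO_n$ it is a quotient of a canonical variety by an involution that is free in codimension one, so it is klt.
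\end{proof}

\subsection{$G$-invariant valuations on $X$}

\begin{prop}\label{prop:valuations}
Let $E$ be a $G$-invariant prime divisor over $Y$, let $v$ be the valuation attached to it in \S\ref{subsec:valuative}, and put $\nu_i=v(t_i)$.
\begin{enumerate}
\item If $F=\sum_\gamma F_\gamma$ with $F_\gamma\in R_\gamma$, then $v(F)=\min\{\langle\nu,x(\gamma)\rangle:F_\gamma\neq0\}$.
\item We have $0=\nu_1\leq\nu_2\leq\cdots\leq\nu_n$ and $\nu\neq0$.
\item We have $A_X(v)=\langle\nu,\kappa\rangle$.
\end{enumerate}
\end{prop}

\begin{proof}
For each $w$, the subspace $\{F\in R:v(F)\geq w\}$ is $G^\circ$-stable. As $R$ is multiplicity-free, it is a sum of some of the $R_\gamma$. So $v$ is constant on $R_\gamma\setminus0$, and $v(F)=\min_\gamma v(F_\gamma)$. The constant is the value on the highest weight vector $t^\gamma$. If $H=\SO_n$, then $v(B)=\frac12v(D_n)$. If $H=\SL_n$, the involution in $G$ exchanges $B$ and $\widetilde B$, so $v(B)=v(\widetilde B)=\frac12v(D_n)$. In every case $v(t^\gamma)=\langle\nu,x(\gamma)\rangle$. This proves (1).

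Let $1\leq i\leq n-1$. By the Desnanot--Jacobi identity, or its three-term analogue for Pfaffians, $D_{i-1}D_{i+1}$ is a linear combination of products of two minors of size $i$, or of two Pfaffians of size $2i$. These minors or Pfaffians lie in the irreducible module generated by $D_i$. Therefore $v(D_{i-1})+v(D_{i+1})\geq2v(D_i)$, that is, $\nu_i\leq\nu_{i+1}$. By (1), the minimum of $v(F)/\deg F$ over the homogeneous elements of positive degree is $\nu_1$, and we know that this minimum is zero. Since $v$ is non-trivial, $\nu\neq0$. This proves (2).

For (3), consider the monomial valuation on $U\times T$ given by
$$v'\Big(\sum_\chi c_\chi t^\chi\Big)=\min\{\langle\nu,x(\chi)\rangle:c_\chi\neq0\}.$$
We claim that $v=v'$. Since $\nu$ is increasing, summation by parts shows that
\begin{equation}\label{eqn:order}
\chi\preceq\gamma\quad\Longrightarrow\quad\langle\nu,x(\chi)\rangle\geq\langle\nu,x(\gamma)\rangle .
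\end{equation}
So $v'\geq v$ on $R$, by Lemma \ref{lemm:expansion}. Given $0\neq F\in R$, consider the $\gamma$ with $F_\gamma\neq0$ and $\langle\nu,x(\gamma)\rangle=v(F)$, and choose one that is maximal for $\preceq$. If $t^\gamma$ occurs in $F_{\gamma'}$, then $\gamma\preceq\gamma'$. By \eqref{eqn:order} the weight $\gamma'$ also attains the minimum, so $\gamma'=\gamma$. Thus $t^\gamma$ has a non-zero coefficient in $F$, by Lemma \ref{lemm:expansion}, and $v'(F)=v(F)$. This proves the claim.

Hence $v$ is a multiple of the order of vanishing along the product of $U$ with a toric boundary divisor of $T$. The form $d\log t\wedge du$ has a simple pole along such a divisor. Now (3) follows from Proposition \ref{prop:canonical}.
\end{proof}

\section{Calculation of the $S$-invariant}

Let $C$ be the real convex cone spanned by $\Gamma$. By the Weyl dimension formula, $\dim R_\gamma$ is a polynomial in $\gamma$. Its top-degree part is a positive multiple of
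$$
P(\gamma)=\begin{cases}
\displaystyle\prod_{i<k}(\lambda_i-\lambda_k)^a\prod_i\lambda_i^{b}&\text{if } H\neq\SL_n,\\[3ex]
\displaystyle\prod_{i<k}(\lambda_i-\lambda_k)^2\prod_i(\lambda_i\mu_i)^{f-n}&\text{if } H=\SL_n.
\end{cases}
$$
Give $C$ the probability measure with density proportional to $P(\gamma)e^{-c|x(\gamma)|}$. By homogeneity, $\EE|x|=(\deg P+\dim C)/c$. We choose $c$ so that $\EE|x|=|\kappa|$. Explicitly,
\begin{equation}\label{eqn:c}
c=1+\frac{b+2-a}{b+an}\quad\text{if }H\neq\SL_n,\qquad\qquad c=1+\frac{f-n+1/n}{f}\quad\text{if }H=\SL_n .
\end{equation}
In all cases $1\leq c\leq2$.

\begin{prop}\label{prop:delta}
For $E$ and $\nu$ as in Proposition \ref{prop:valuations}, we have $S_{Y,\Delta}(E)=\langle\nu,\EE x\rangle$. Consequently
$$\delta_G\geq\min_{1\leq j\leq n-1}\ \frac{\kappa_{j+1}+\cdots+\kappa_n}{\EE(x_{j+1}+\cdots+x_n)} .$$
Equality holds if $H=\GL_n$, $\OO_n$ or $\Sp_{2n}$.
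\end{prop}

\begin{proof}
By \eqref{eqn:cone} and Proposition \ref{prop:valuations}(1),
$$S_{Y,\Delta}(E)=|\kappa|\lim_{k\to\infty}\frac{\sum_{|x(\gamma)|=k}\langle\nu,x(\gamma)\rangle\dim R_\gamma}{k\sum_{|x(\gamma)|=k}\dim R_\gamma}.$$
After rescaling, these are Riemann sums on the slice $C\cap\{|x|=1\}$. So the limit is the mean of $\langle\nu,x\rangle$ on that slice for the density $P$. By homogeneity this mean is $\langle\nu,\EE x\rangle/\EE|x|$, and the first assertion follows.

By Proposition \ref{prop:valuations}(2), the vector $\nu$ is a non-zero combination, with non-negative coefficients, of the vectors $(0^j,1^{n-j})$ for $1\leq j\leq n-1$. Together with Proposition \ref{prop:valuations}(3), this gives the lower bound.

For the last assertion, restrict to $X$ the valuation that measures the order of vanishing of the matrix along the locus of rank at most $j$, as follows. Substitute $M=M'+\epsilon M''$, where $M'$ and $M''$ are generic matrices of the given type and of ranks $j$ and $n-j$ (doubled in the symplectic case), and take the order in $\epsilon$. This is a $G$-invariant valuation with $v(D_i)=\max(0,i-j)$. By the proof of Proposition \ref{prop:valuations} it is the monomial valuation with $\nu=(0^j,1^{n-j})$, so it is divisorial and attains the $j$-th ratio.
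\end{proof}

By \eqref{eqn:kappa}, the average of $\kappa_1,\ldots,\kappa_n$ exceeds the average of $\kappa_{j+1},\ldots,\kappa_n$ by $aj/2$. Since $\EE|x|=|\kappa|$, Proposition \ref{prop:delta} shows that $\delta_G>1$ as soon as
\begin{equation}\label{eqn:gap}
\EE\left[\frac1n\sum_{i=1}^nx_i-\frac1{n-j}\sum_{k=j+1}^nx_k\right]>\frac{aj}{2}\qquad\text{for all }1\leq j\leq n-1 .
\end{equation}

\section{$K$-polystability}

\subsection{The barycenter estimate}
One statement covers all five series. Let $n\geq2$, $a\geq1$, $\alpha,\beta\geq0$ and $c,c'>0$. Let $(y,s)$ be a random point of the cone $\{y_1>\cdots>y_n>0,\ s>0\}$ with density proportional to
\begin{equation}\label{eqn:density}
\phi(y,s)=\prod_{i<k}(y_i-y_k)^a\cdot\prod_iy_i^{\alpha}(y_i+s)^{\beta}\cdot e^{-c|y|-c's}.
\end{equation}
This density is log-concave. Put $\eta=\frac1n\EE|y|$.

We use integration by parts in the following form. If $W$ is a linear vector field such that $\phi W$ has no flux through the boundary of the cone, then
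\begin{equation}\label{eqn:ibp}
\EE\left[\operatorname{div}W+W(\log\phi)\right]=0 .
\end{equation}
There is never any flux through the walls $y_i=y_{i+1}$, since $\phi$ vanishes on them. All the terms that occur below are integrable.

\begin{prop}\label{prop:estimate}
Suppose that $\eta>a(n-1)/2$ and
\begin{equation}\label{eqn:hypothesis}
\frac32\left(\eta-\frac{a(n-1)}{2}\right)\geq(c-1)\left(\eta+\frac a2\right).
\end{equation}
Then $\eta-\frac{1}{n-j}\EE(y_{j+1}+\cdots+y_n)>aj/2$ for all $1\leq j\leq n-1$.
\end{prop}

\begin{proof}
Fix $j$, and put
$$h=\frac1j\sum_{i\leq j}y_i,\qquad m=\frac1{n-j}\sum_{k>j}y_k,\qquad \rho=\frac{1}{j(n-j)}\sum_{i\leq j<k}\frac{y_k}{y_i-y_k},\qquad\theta_i=\frac{y_i}{y_i+s}.$$
Apply \eqref{eqn:ibp} to the vector fields $\sum_{i=1}^ny_i\partial_{y_i}$ and $\sum_{k>j}y_k\partial_{y_k}$. Both are tangent to the faces $y_n=0$ and $s=0$. Dividing by $n$ and by $n-j$ respectively, we get
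\begin{align*}
c\,\eta&=1+\alpha+\frac{a(n-1)}{2}+\frac{\beta}{n}\,\EE\sum_{i=1}^n\theta_i,\\
c\,\EE m&=1+\alpha+\frac{a(n-j-1)}{2}+\frac{\beta}{n-j}\,\EE\sum_{k>j}\theta_k-aj\,\EE\rho .
\end{align*}
Since $\theta_1\geq\cdots\geq\theta_n$, subtraction gives
\begin{equation}\label{eqn:repulsion}
c\,(\eta-\EE m)\geq\frac{aj}{2}+aj\,\EE\rho .
\end{equation}

Suppose, for a contradiction, that $\eta-\EE m\leq aj/2$. Then \eqref{eqn:repulsion} gives
\begin{equation}\label{eqn:upper}
\EE\rho\leq\frac{c-1}{2}.
\end{equation}
On the other hand, $j\,\EE h+(n-j)\,\EE m=n\eta$. So our assumption implies that
$$\EE m\geq\eta-\frac{aj}{2}>0,\qquad\EE h\leq\eta+\frac{a(n-j)}{2}.$$
We have $y_k/(y_i-y_k)\geq y_k/y_i$, so $\rho\geq m/h$ by the inequality between the harmonic and arithmetic means. By the Cauchy--Schwarz inequality and Lemma \ref{lemm:Berwald},
$$\EE\rho\geq\EE\frac mh\geq\frac{(\EE\sqrt m)^2}{\EE h}\geq\frac\pi4\cdot\frac{\EE m}{\EE h}\geq\frac\pi4\cdot\frac{\eta-aj/2}{\eta+a(n-j)/2}.$$
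The last fraction is smallest for $j=n-1$. Since $\pi>3$, it follows from \eqref{eqn:hypothesis} that
$$\EE\rho>\frac34\cdot\frac{\eta-a(n-1)/2}{\eta+a/2}\geq\frac{c-1}{2}.$$
This contradicts \eqref{eqn:upper}.
\end{proof}

\subsection{Determinantal varieties and $\SO_n$}

\begin{prop}\label{prop:determinantal}
Inequality \eqref{eqn:gap} holds if $H\neq\SL_n$.
\end{prop}

\begin{proof}
The distribution of $x$ is the distribution of $y$ in \eqref{eqn:density}, with $\alpha=b$ and $\beta=0$. The variable $s$ is then independent of $y$ and plays no role. We have $\eta=|\kappa|/n=(b+an)/2$, so $\eta-a(n-1)/2=(a+b)/2>0$. By \eqref{eqn:c}, condition \eqref{eqn:hypothesis} reads
$$\frac32\,(b+a)\geq(b+2-a)\cdot\frac{b+an+a}{b+an}.$$
This holds because $0\leq b+2-a\leq b+a$, and because the last fraction is at most $3/2$ when $n\geq2$. So Proposition \ref{prop:estimate} applies.
\end{proof}

\subsection{The special linear group}
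Let $H=\SL_n$, and put $p=f-n\geq0$. The measure on $C$ is symmetric in $\lambda$ and $\mu$. Put $y_i=\min(\lambda_i,\mu_i)$ and $s=|\lambda_1-\mu_1|$, so that $x_i=y_i+s/2$. Then $(y,s)$ has the density \eqref{eqn:density} with
$$a=2,\qquad\alpha=\beta=p,\qquad c'=\frac{cn}{2},\qquad c=1+\varepsilon,\qquad\text{where }\ \varepsilon=\frac{p+1/n}{f}\in(0,1).$$
Let $\tau=\frac12\EE s$. Since $\EE|x|=|\kappa|=nf$, we have $\eta=f-\tau$. We need to know that $\tau$ is not too large.

\begin{lemm}\label{lemm:tau}
If $p=0$, then $\tau\leq1/n$. If $p\geq1$, then $\tau\leq1+\dfrac{p-n/2}{n+1}$.
\end{lemm}

\begin{proof}
Applying \eqref{eqn:ibp} to $s\partial_s$ gives
\begin{equation}\label{eqn:tau}
c\,\tau=\frac1n+p\,\EE\left[\frac1n\sum_i\frac{s}{y_i+s}\right].
\end{equation}
This proves the case $p=0$.

Let $p\geq1$. Then $\phi$ vanishes on the face $y_n=0$, so we may apply \eqref{eqn:ibp} to $W=s\partial_s-\frac s2\sum_i\partial_{y_i}$. This vector field has divergence one. It annihilates the differences $y_i-y_k$ and the exponent $c|y|+c's$. We obtain
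$$1=\frac p2\,\EE\sum_i\frac{s^2}{y_i(y_i+s)}\geq\frac p2\,\EE\sum_i\left(\frac{s}{y_i+s}\right)^2 .$$
By the Cauchy--Schwarz inequality, the expectation in \eqref{eqn:tau} is at most $\sqrt{2/(np)}$. Moreover $\varepsilon\geq1/n$, because $np+1\geq n+p$. Therefore
$$\tau\leq\frac{n}{n+1}\left(\frac1n+\sqrt{\frac{2p}{n}}\right)=\frac{1+\sqrt{2pn}}{n+1}\leq\frac{1+p+n/2}{n+1},$$
which is the required bound.
\end{proof}

\begin{prop}\label{prop:special}
Inequality \eqref{eqn:gap} holds if $H=\SL_n$.
\end{prop}

\begin{proof}
The left side of \eqref{eqn:gap} does not change when $x$ is replaced by $y$. So it is enough to check the hypotheses of Proposition \ref{prop:estimate}. We have $\eta-a(n-1)/2=p+1-\tau$, which is positive by Lemma \ref{lemm:tau}. Condition \eqref{eqn:hypothesis} is $\frac32(p+1-\tau)\geq\varepsilon(f+1-\tau)$. Since $\varepsilon f=p+1/n$, it is equivalent to
\begin{equation}\label{eqn:final}
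\frac p2-\frac1n\geq\left(\frac32-\varepsilon\right)(\tau-1).
\end{equation}

If $p=0$, then $\varepsilon=1/n^2\leq1/4$ and $\tau\leq1/2$. The right side of \eqref{eqn:final} is then at most $-5/8$, and the left side is at least $-1/2$.

If $p\geq1$, the left side of \eqref{eqn:final} is non-negative, so we may assume that $\tau>1$. By Lemma \ref{lemm:tau} and $n\geq2$, the right side is at most
$$\frac32\cdot\frac{p-n/2}{n+1}\leq\frac p2-\frac{3n}{4(n+1)}\leq\frac p2-\frac12\leq\frac p2-\frac1n .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
By \S\ref{subsec:classical}, we may assume that $n\geq2$ and that $f$ lies in the range of the table. By Proposition \ref{prop:canonical}, the pair $(Y,\Delta)$ is log Fano, and the reductive group $G$ acts on it. Propositions \ref{prop:determinantal} and \ref{prop:special} establish \eqref{eqn:gap} in every case. Hence $\delta_G>1$ by Proposition \ref{prop:delta}, and $(Y,\Delta)$ is $K$-polystable by Theorem \ref{theo:Zhuang}.
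\end{proof}

\begin{thebibliography}{GHHJM08}

\bibitem[BHX21]{BHX} J.~Bao, Y.-H.~He and Y.~Xiao, \emph{Chiral rings, Futaki invariants, plethystics, and Gr\"obner bases}, J. High Energy Phys. (2021).

\bibitem[Ber47]{Berwald} L.~Berwald, \emph{Verallgemeinerung eines Mittelwertsatzes von J. Favard f\"ur positive konkave Funktionen}, Acta Math. \textbf{79} (1947), 17--37.

\bibitem[BD19]{BD} O.~Biquard and T.~Delcroix, \emph{Ricci flat K\"ahler metrics on rank two complex symmetric spaces}, J. \'Ec. polytech. Math. \textbf{6} (2019), 163--201.

\bibitem[BJ20]{BJ} H.~Blum and M.~Jonsson, \emph{Thresholds, valuations, and K-stability}, Adv. Math. \textbf{365} (2020), 107062.

\bibitem[Bou87]{Boutot} J.-F.~Boutot, \emph{Singularit\'es rationnelles et quotients par les groupes r\'eductifs}, Invent. Math. \textbf{88} (1987), 65--68.

\bibitem[CDG26]{CDG} L.~Campo, K.~DeVleming and T.~Duarte Guerreiro, \emph{K-stability of complete intersections}, arXiv:2608.09293.

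\bibitem[CXY16]{CXY} T.~Collins, D.~Xie and S.-T.~Yau, \emph{K stability and stability of chiral ring}, arXiv:1606.09260.

\bibitem[Del20]{Delcroix} T.~Delcroix, \emph{K-stability of Fano spherical varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{53} (2020), 615--662.

\bibitem[Gol19]{Golota} A.~Golota, \emph{Delta-invariants for Fano varieties with large automorphism groups}, arXiv:1907.06261.

\bibitem[GHHJM08]{GHHJM} J.~Gray, A.~Hanany, Y.-H.~He, V.~Jejjala and N.~Mekareeya, \emph{SQCD: a geometric aper\c{c}u}, J. High Energy Phys. (2008).

\bibitem[HM08]{HM} A.~Hanany and N.~Mekareeya, \emph{Counting gauge invariant operators in SQCD with classical gauge groups}, J. High Energy Phys. (2008).

\bibitem[How95]{Howe} R.~Howe, \emph{Perspectives on invariant theory: Schur duality, multiplicity-free actions and beyond}, The Schur lectures (1992), Israel Math. Conf. Proc. \textbf{8} (1995), 1--182.

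\bibitem[Kim26]{Kim} H.~Kim, \emph{Hodge theory and K-stability of some very symmetric hypersurfaces}, arXiv:2604.27229.

\bibitem[Kol04]{Kollar} J.~Koll\'ar, \emph{Seifert $G_m$-bundles}, arXiv:math/0404386.

\bibitem[LPY21]{LPY} J.-H.~Lee, K.-D.~Park and S.~Yoo, \emph{K\"ahler--Einstein metrics on smooth Fano symmetric varieties with Picard number one}, Mathematics \textbf{9} (2021).

\bibitem[Li17]{Li} C.~Li, \emph{K-semistability is equivariant volume minimization}, Duke Math. J. \textbf{166} (2017), 3147--3218.

\bibitem[LL19]{LL} C.~Li and Y.~Liu, \emph{K\"ahler--Einstein metrics and volume minimization}, Adv. Math. \textbf{341} (2019), 440--492.

\bibitem[LX26]{LiuXu} K.~Liu and H.~Xu, \emph{K\"ahler--Einstein metrics on quartic hypersurfaces}, arXiv:2611.38927.

\bibitem[Liu22]{Liu} Y.~Liu, \emph{K-stability of cubic fourfolds}, J. Reine Angew. Math. \textbf{786} (2022), 55--77.

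\bibitem[LXZ22]{LXZ} Y.~Liu, C.~Xu and Z.~Zhuang, \emph{Finite generation for valuations computing stability thresholds and applications to K-stability}, Ann. of Math. \textbf{196} (2022), 507--566.

\bibitem[Ngh23]{Nghiem} T.-T.~Nghiem, \emph{Spherical cones: classification and a volume minimization principle}, J. Geom. Anal. \textbf{33} (2023).

\bibitem[Pr\'e73]{Prekopa} A.~Pr\'ekopa, \emph{On logarithmic concave measures and functions}, Acta Sci. Math. (Szeged) \textbf{34} (1973), 335--343.

\bibitem[Wey39]{Weyl} H.~Weyl, \emph{The classical groups. Their invariants and representations}, Princeton University Press, 1939.

\bibitem[Zhu21]{Zhuang} Z.~Zhuang, \emph{Equivariant K-stability and optimal destabilization}, Invent. Math. \textbf{226} (2021), 195--223.

\end{thebibliography}

\end{document}
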